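# The Value of School Bundles in Large Markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how far bundle reports can shorten the preference lists needed for stable admissions. Consider a random market with $n$ students, $n$ single-seat schools and a common priority order, in which $m$ students list a two-school bundle first. The shortest list length at which some stable matching assigns everyone is $\Theta((n/m)\log m)$, and the best average rank of a stable matching is $\ln(n/m)+O(1)$. Up to constants, each bundle is therefore worth one extra seat. When a fixed share of students report a bundle, the required length falls from order $n$ to order $\log n$, and the average rank falls from $\ln n$ to a constant. A polynomial-time stable mechanism attains both bounds, whereas bundle deferred acceptance still needs lists of order $n$.

**Keywords:** School choice; school bundles; constrained preference lists; random matching markets; indifferences

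**JEL Classification:** C78, D47

## 1 Introduction

This paper studies two questions raised by the bundled school choice system of Huang and Zhang (2025), in which a student may fill one slot of her rank-order list (ROL) with a set of schools. The **first** is how much bundles can achieve. Their experiments, in markets of three and six students, show that bundles raise match rates and welfare. They leave open whether a small bundle does more in a large market than add one school to one list. The **second** is which mechanism collects the gain. A student who reports a bundle lets the clearinghouse choose her school, and the different choices lead to different stable matchings.

We answer both questions in the uniform random market with a common priority order, as produced by an exam or a single lottery. Without bundles, the unique stable matching is the outcome of serial dictatorship. The last student finds only one school left, so assigning everyone requires lists of order $n$. The average rank is about $\ln n$.

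Now let a fixed share of the students be indifferent between their top two schools. We prove that lists of length $O(\log n)$ then suffice for a stable matching that assigns everyone and has bounded average rank. These are the best possible orders even for assignments that ignore priorities. Thus a minimal amount of indifference reduces the cost of stability to a constant factor on both measures. We also obtain the tight orders for any growing number of bundle reports.

The gain is possible because flexibility can be handed down through students who report no bundle.

**Example 1.** There are three schools $a,b,c$ with one seat each, and three students with priority order $1\succ2\succ3$. Each ROL has two slots. Student 1 lists the bundle $\{a,b\}$ first. Student 2 lists $a$ and then $c$. The clearinghouse has two stable ways to serve them.

1. It can place student 1 at $b$ and student 2 at $a$, leaving $c$ empty.
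2. It can place student 1 at $a$ and student 2 at $c$, leaving $b$ empty.

The remaining seat can thus be offered at either $b$ or $c$, so student 3 can be matched whichever two schools she lists. Bundle deferred acceptance (bundle-DA) always chooses the first way. If student 3 lists $b$ and $a$, it leaves her unmatched.

Section 2 defines the market, and Section 3 states the results. They include matching lower bounds, and the fact that bundle-DA still needs lists of order $n$.

Section 4 presents our mechanism. It represents each remaining seat by a *pool*, a set of schools any one of which can still be left empty, such as $\{b,c\}$ above. Pools are carried down the priority order and combined. The difficulty is that the last students must fill the last seats exactly. We show that a block of students can be arranged to fill whatever seats the students after them leave over. Section 5 concludes, and the appendix contains the proofs.

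**Related literature.** Wilson (1972) and Knuth (1976) explain the $\ln n$ average rank of deferred acceptance by a coupon-collector argument, and Knuth (1996) computes the corresponding value for serial dictatorship. With strict preferences and independent priorities, a stable matching assigns everyone only when lists have length about $\ln^2 n$ (Kanoria, Min and Qian, 2020; Potukuchi and Singh, 2024; see also Pittel, 2024). Faenza and Vuorinen (2025) study list length under a common priority order. Ashlagi, Kanoria and Leshno (2017) show how much surplus seats help students. We obtain the benefit of surplus seats without adding any.

Another strand improves ranks by giving up stability. The rank-minimizing assignment has bounded average rank (Parviainen, 2004; Nikzad, 2022) and logarithmic maximum rank (Ortega and Klein, 2023), but it violates many priorities. Ortega, Zhao and Ziegler (2026) break the logarithmic barrier through efficiency adjustments, which also violate priorities. Our matching is exactly stable.

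With indifferences, stable matchings can differ in size, and finding a largest one is NP-hard (Manlove et al., 2002). Svensson (1994) and Erdil and Ergin (2017) use indifferences to improve efficiency. Postponing the placement of an indifferent student is already the idea of Svensson's serial dictatorship and of bundle-DA. Our mechanism also postpones the placement of students with strict preferences.

Finally, the benefit of limited flexibility is familiar from Jordan and Graves (1995) and Azar et al. (1999), where there is no stability constraint. Our last two steps adapt the absorption method of Rödl, Ruciński and Szemerédi (2006) and the flexible bipartite graphs of Montgomery (2019), together with the standard device of pruning sets that fail to expand.

## 2 Random School Choice System

There are $n$ students and $n$ schools, each with one seat. All schools use the priority order $1\succ2\succ\cdots\succ n$. Each student has a **list**, an ordering of all schools, and lists are drawn independently.

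A fixed set $F$ of $m$ students is **flexible**. A flexible student is indifferent between the first two schools on her list, which form a bundle and share her first slot. Every other slot holds one school, and earlier slots are strictly preferred. The **rank** of a school is the number of its slot.

Students outside $F$ have uniformly random lists. We consider two ways in which bundles arise.

- **Free bundles.** Flexible students also have uniformly random lists. At least $m/5$ of them are among the first $\lfloor n/4\rfloor$ students. This holds if everyone is flexible, and with high probability if $F$ is chosen at random.
- **Fixed bundles.** The number $n$ is even, and the policymaker has partitioned the schools into pairs. A flexible student lists a uniformly random pair of the partition, followed by the other schools in uniformly random order. All flexible students are among the first $\lfloor n/4\rfloor$.

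The second market is a simple bundle system in the sense of Huang and Zhang (2025), with bundles targeted at high-priority students.

**Definition 1.** A matching is **stable** if students are assigned only to schools they list, and no student strictly prefers to her outcome a school that is empty or is assigned to a student of lower priority. Every listed school is preferred to being unmatched.

This is Huang and Zhang's stability of a standard matching, also known as weak stability. With complete lists, every stable matching assigns everyone.

When ROLs have length $\ell$, each student submits her first $\ell$ slots. A matching that assigns everyone within these slots is stable for the submitted ROLs if and only if it is stable for the complete lists.

Let $\ell^*$ be the shortest ROL length at which some stable matching assigns everyone. Equivalently, $\ell^*$ is the least maximum rank of a stable matching for the complete lists. Let $r^*$ be the least average rank of such a matching.

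Throughout, $m=m(n)\to\infty$. "With high probability" (w.h.p.) means with probability tending to one as $n\to\infty$. All implied constants are absolute.

## 3 The Value of Bundles

Our main result holds in both markets.

**Proposition 1.** *There are a constant $C$ and a randomized polynomial-time mechanism, whose outcome is always stable for the submitted ROLs, with the following property. If $\ell\ge C(n/m)\ln m$, then w.h.p. the mechanism assigns every student, and*
$$
\text{maximum rank}\le C\,\frac nm\ln m,\qquad \text{average rank}\le \ln\frac nm+C .
$$

To see that this is optimal, remove the flexible students and run serial dictatorship among the others. This **surplus market** has $m$ spare seats.

**Proposition 2.** *In every stable matching for the complete lists, every student outside $F$ is weakly worse off than in the surplus market. Moreover, w.h.p. every such matching satisfies*
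$$
\text{maximum rank}\ge \frac1{10}\,\frac nm\ln m,\qquad \text{average rank}\ge \ln\frac nm-1 .
$$

**Corollary 1.** *W.h.p., $\ell^*=\Theta((n/m)\log m)$ and $r^*=\ln(n/m)+O(1)$. In particular, if $m/n$ is bounded away from zero, then $\ell^*=\Theta(\log n)$ and $r^*=O(1)$.*

For $m\le n/4$, the proof of Proposition 2 does not use the reports of the flexible students. Giving these students larger bundles, even the bundle of all schools, therefore improves $\ell^*$ by at most a constant factor and $r^*$ by at most an additive constant.

The choice of mechanism matters as much as the presence of bundles.

**Proposition 3.** *With fixed bundles, whatever the value of $m$ and the second-stage rule, bundle-DA assigns everyone with probability at most $2\ell/n$. With complete lists, its expected average rank is at least $\frac12\ln n-O(1)$.*

**Remark 1.** Our outcome is a stable matching, but it need not implement a stable *bundle-matching*, which is Huang and Zhang's more demanding concept. Nor does it Pareto dominate bundle-DA. In Example 1, matching student 3 can cost student 2 her first choice, which goes to a student of higher priority.

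## 4 The Pooling Mechanism

### 4.1 Pools

The mechanism processes students in priority order. It records one or two schools for most students and decides between them only at the end.

**Definition 2.** After $t$ students, a **pool family** consists of $n-t$ disjoint nonempty sets of schools, called **pools**. A school is **live** if it belongs to a pool. The family is **valid** if the following holds for every set $T$ consisting of one school from each pool. Students $1,\dots,t$ can be assigned to the schools outside $T$ so that each receives a school recorded for her, and every school she strictly prefers goes to a student of higher priority.

Initially, every school is its own pool. The next student is processed by one of two moves, which is allowed if it leaves no empty pool in the family.

- **Take $x$.** Here $x$ is live. Record $x$, remove its pool from the family, and delete from the other pools every school she strictly prefers to $x$.
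- **Merge through $y$ and $x$.** Here $y$ and $x$ lie in different pools, and she weakly prefers $y$ to $x$. Record both schools and replace their pools by the union. Delete from all pools every school she strictly prefers to $x$.

We may also **trim** a pool, replacing it by a nonempty subset.

**Lemma 1.** *Allowed moves and trimming preserve validity. Given $T$, the required assignment can be computed in polynomial time.*

After the first quarter of the students, we treat a flexible student as preferring the first school of her bundle to the second. Stability for this refinement implies stability for her actual report. From then on, all lists are strict and uniformly random.

### 4.2 Exchange

A student who passes over a live school makes it unavailable to those after her. The next procedure limits this loss by replacing a passed school whenever it can.

Its input is a family with $h$ pools of the same size $V\ge2$, called **hubs**. All other pools have size one and are called **singles**. A hub keeps its name when it shrinks. Given a parameter $K\ge1$, set
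$$
\beta=e^{-K-1},\qquad s^*=\lceil \beta Vh/K\rceil .
$$

**Exchange Procedure**

While more than $s^*$ singles remain, let $x_1,x_2,\dots$ be the live schools in the order of the next student's list. If $x_1$ is a single, she takes it. Otherwise, do the following for $j=1,2,\dots$.

- If $x_{j+1}$ is a single, merge through $x_j$ and $x_{j+1}$, and end her turn. School $x_{j+1}$ thereby replaces $x_j$ in its hub.
- Otherwise, $x_j$ is **lost** from its hub. If it was the hub's last school, she takes it and her turn ends. If not, continue with $j+1$.

Both moves are allowed, because the student stops before she could empty any other pool.

**Lemma 2.** *Fix $K$, $V$ and $j\ge1$, and let $h\to\infty$. W.h.p., at least $\big(\Pr[\mathrm{Bin}(V,\beta)\ge j]-o(1)\big)h$ hubs end the procedure with at least $j$ schools.*

The bound does not depend on the initial number of singles. Hubs can therefore be carried past any number of students while keeping a constant fraction of their schools.

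### 4.3 Definition of the Mechanism

Fix $\gamma=10^{-4}$, $v=100\gamma^{-3}$ and $V_0=\lceil 2v\,e^{v^2+1}\rceil$.

**Pooling Mechanism**

**Step 1 (creating pools).** Process the first $\lfloor n/4\rfloor$ students. If a student is flexible and both schools in her bundle are pools of size one, merge through them. Otherwise she takes her first live school.

**Step 2 (carrying pools).** Run the exchange procedure with $K=1$, using the pools of size two as hubs.

**Step 3 (enlarging pools).** Run one round for each $w=2,3,5,9,\dots$ with $w<V_0$. At the start of a round, trim every pool whose size is not $w$ to size one. Let $R$ be the number of pools and $\alpha$ the share that have size $w$. Process the next $\lfloor \alpha^2R/(48w)\rfloor$ students as follows. If a student's first two live schools lie in different pools of size $w$, merge through them, which gives a pool of size $2w-1$. Otherwise she takes her first live school.

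**Step 4 (removing small pools).** Trim the pools of size at least $V_0$ to size $V_0$, and all others to size one. Run the exchange procedure with $K=v^2$. Then trim the pools of size at least $v$ to size $v$, and all others to size one.

Let $N$ be the number of pools now remaining, and let $g=\lceil\gamma N\rceil$. The pool family stays fixed from here on. The last $N$ students will receive one school from each pool.

**Step 5 (forming the core).** Designate one school in each pool as its **root**. Let $A$ consist of the next $\lfloor 3N/4\rfloor$ students. Each in turn reads her list until she reaches a root that no earlier student of $A$ has met, and she **claims** its pool. She **owns** each live school that she is the first in $A$ to meet, including that root. Join her by an edge to every pool in which she owns a school.

A live school met by nobody in $A$ is **fresh**. Choose a set $O$ of $\lceil N/2\rceil$ pools that each contain a fresh school.

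The **core** initially consists of $A$ and all pools. A **peel** is either of the following operations.

- (P1) Take a nonempty set $X$ of at most $g$ core students with fewer than $|X|$ neighbors among the core pools outside $O$. Remove $X$ and the pools they claimed from the core.
- (P2) Take a nonempty set $Y$ of at most $g$ core pools with fewer than $|Y|$ neighbors among the core students. Remove $Y$ and the students who claimed them from the core.

Let $O'$ be the core pools in $O$, and let $M$ be the removed pools that nobody claimed. The core has $z=N-|A|-|M|$ more pools than students. A $z$-subset $Z\subseteq O'$ **passes** if the core students can be perfectly matched along edges to the core pools outside $Z$.

Test independent uniformly random sets $Z$. Whenever one fails, perform a peel, found as in Lemma 5 below. Stop when $N^2$ consecutive sets pass.

**Step 6 (completing the matching).** Call the roots of the pools in $M$ **urgent**. Choose one fresh school from each pool in $O'$ and call it **optional**. All urgent and optional schools are initially **open**, and a school closes when it is taken.

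Process the remaining students. If $k\ge1$ urgent schools are open, the student looks at her first
$$
L_k=\left\lceil\min\left\{\sqrt{N/k},\ 50\ln N\right\}\right\rceil
$$
open schools. If they include an urgent school, she takes the first such school, and the open schools ahead of it on her list close. Otherwise, and also if $k=0$, she takes her first open school.

Let $Z$ consist of the pools whose optional schools were taken. If all urgent schools were taken, then $|Z|=z$. Match the core students to the core pools outside $Z$, giving each a school she owns in her pool. Give each removed student of $A$ the root she claimed. Finally, assign the students of Steps 1–4 by Lemma 1.

If any step cannot be completed from the submitted ROLs, the mechanism instead runs serial dictatorship with arbitrary tie-breaking.

### 4.4 Properties of the Mechanism

Steps 1–4 convert the bundle reports into a family in which almost every pool is large.

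**Lemma 3.** *W.h.p., $N=\Theta(m)$, and all but at most $7N/v$ of the $N$ pools have size $v$.*

Large pools make the graph of Step 5 well connected.

**Lemma 4.** *W.h.p., at least $\lceil N/2\rceil$ pools contain a fresh school, and every set of $g$ students in $A$ has an edge to every set of $g$ pools.*

**Lemma 5.** *Suppose that the conclusion of Lemma 4 holds and $N$ is large. Any sequence of peels removes fewer than $2g$ pools, and $|M|<g$. If a set $Z$ fails, a peel exists and can be found in polynomial time.*

The last students therefore need to fill only a few particular pools, and can otherwise choose among many.

**Lemma 6.** *W.h.p., at least $N/5$ optional schools stay open throughout Step 6, every urgent school is taken, and the resulting set $Z$ passes.*

Consequently, even the last student chooses from order $m$ schools. This is the source of the bounds in Proposition 1.

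## 5 Conclusion

In a large random market with a common priority order, $m$ two-school bundles do the work of order $m$ extra seats. With a fixed share of flexible students, the list length needed to assign everyone stably falls from linear to logarithmic. This gain requires the clearinghouse to use later students' reports when it places earlier ones.

The results are asymptotic, and our constants are far too large to guide a particular city. They also take reports as given, and we make no claim of strategy-proofness. Whether a strategy-proof stable mechanism can achieve the same bounds is open. So are the corresponding bounds for independent priorities, larger capacities and correlated preferences.

## Appendix

We analyze the mechanism on complete lists, and show in Appendix C that it reads only their initial segments. A student's list is not examined before her turn, so it is independent of the state at that time.

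## A Proofs of Lemmas 1, 2 and 3

**Proof of Lemma 1.** Trimming only reduces the collection of sets $T$ to be considered. Suppose that student $i$ makes a move, and let $T'$ contain one school from each new pool.

If she takes $x$, let $u=x$. If she merges through $y\in P$ and $x\in Q$, then $T'$ contains exactly one school of $P\cup Q$. Let $u=y$ if that school is in $Q$, and $u=x$ if it is in $P$.

In every case, $T=T'\cup\{u\}$ contains one school from each old pool. Assign the earlier students to the schools outside $T$, and give $u$ to $i$. Any school that $i$ strictly prefers to $u$ is strictly preferred to $x$, so it is not live after the move. It therefore lies outside $T$ and goes to an earlier student. Applying this argument backward through the moves computes the assignment. ∎

**Proof of Lemma 2.** Regard each hub as $V$ places, each occupied by a school. A replacement changes the occupant of a place, and a loss destroys the place. Let $W_0=Vh$. We may assume that there are initially more than $s^*$ singles, since otherwise nothing is lost.

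*Which places are lost.* Given that $x_j$ is a hub school, it is uniform among the surviving places. Whether $x_{j+1}$ is a single is independent of which place $x_j$ occupies. Thus each loss destroys a uniformly random surviving place. The order of losses can therefore be extended to a uniformly random ordering of all $W_0$ places.

Let $U$ be the last $\lfloor\beta W_0\rfloor$ places in this ordering. The numbers of places of $U$ in two given hubs converge in distribution to independent $\mathrm{Bin}(V,\beta)$ variables. By Chebyshev's inequality, w.h.p. a share $\Pr[\mathrm{Bin}(V,\beta)\ge j]+o(1)$ of the hubs contain at least $j$ places of $U$. It remains to show that w.h.p. at least $\beta W_0$ places survive.

*How many places are lost.* Call each examination of a further live school a draw. Divide the procedure into epochs, each ending when a single is drawn. An epoch ends a student's turn and removes exactly one single.

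Suppose that an epoch starts with $W$ places and $s$ singles, and let $D$ be the number of losses in it. Each draw is a hub school with conditional probability at most $p=W/(W+s)$. A loss of $x_j$ requires that $x_{j+1}$ be a hub school, and the first draw of the epoch never plays the role of $x_{j+1}$. Hence $d\ge1$ losses require $d+1$ hub draws before any single is drawn. It follows that $\Pr[D\ge d]\le p^{d+1}$, and so
$$
\mathbb E D\le\frac{W^2}{s(W+s)},\qquad \mathbb E D^2\le\frac{2W^2}{s^2}. \tag{1}
$$

For the analysis, stop when $s=s^*$ or when $W$ falls to $\beta W_0$ or below. In the latter case, reduce the last $D$ so that $W$ ends exactly at $\beta W_0$. This preserves (1).

Consider the potential
$$
\Phi=\ln W+\frac Ws .
$$
We have $\ln(1-u)\ge-u-u^2/(1-u)$ for $0\le u<1$, and $1-D/W\ge\beta$. The change over an epoch therefore satisfies
$$
\Delta\Phi\ \ge\ \left[\frac{W}{s(s-1)}-D\left(\frac1W+\frac1{s-1}\right)\right]-\frac{D^2}{\beta W^2}.
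$$

By (1), the bracket has nonnegative conditional mean. Since $W/(s-1)\le W_0/s^*\le K/\beta$, its conditional variance is at most $2(1+K/\beta)^2/s^2$. The subtracted term $D^2/(\beta W^2)$ has conditional mean at most $2/(\beta s^2)$.

Now $\sum_{s>s^*}s^{-2}\le1/s^*\to0$. Apply Chebyshev's inequality to the martingale of centered brackets, and Markov's inequality to the sum of the subtracted terms. W.h.p., the total decrease of $\Phi$ is at most $1/2$, so its final value is at least $\ln W_0-1/2$.

If $W$ had fallen to $\beta W_0$, the final value would be at most
$$
\ln(\beta W_0)+\beta W_0/s^*\le\ln W_0-1 .
$$
Thus w.h.p. it does not fall that far. ∎

**Proof of Lemma 3.** We follow the four steps.

*Step 1.* Let $t_1=\lfloor n/4\rfloor$, and let $H_t\le m$ be the number of pools of size two after $t$ students.

With free bundles, at least $n/2$ pools of size one remain throughout. With fixed bundles, each student affects only one pair of the partition, so at least $n/4$ pairs remain untouched. In either market, a flexible student creates a pool of size two with probability at least $1/5$.

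At least $3n/4$ schools are live. A given live school is therefore a student's first live school with probability at most $2/n+4/(3n)\le4/n$, where the term $2/n$ covers the possibility that it lies in her fixed bundle. With $q=8/n$, we obtain
$$
\mathbb E[H_t\mid\text{past}]\ge(1-q)H_{t-1}+\tfrac15\mathbf 1\{t\in F\}.
$$

The variable $H_t$ changes by at most one, and does so with probability at most $\mathbf 1\{t\in F\}+qm$. The martingale differences $\varepsilon_t=H_t-\mathbb E[H_t\mid\text{past}]$ thus have total variance at most $3m$. Iterating the inequality gives
$$
H_{t_1}\ge\sum_{t\le t_1}(1-q)^{t_1-t}\left(\tfrac15\mathbf 1\{t\in F\}+\varepsilon_t\right).
$$
For large $n$, all weights lie in $[e^{-3},1]$. At least $m/5$ of these students are flexible, so Chebyshev's inequality gives $H_{t_1}\ge m/1000$ w.h.p.

*Step 2.* Here $h=H_{t_1}$ and $\beta=e^{-2}$. By Lemma 2, w.h.p. at least $\beta^2h/2$ hubs end with size two. At most $h+s^*\le2h$ pools remain. Hence there are $\Theta(m)$ pools, and a constant share of them have size two.

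*Step 3.* Consider a round that starts with $R=\Theta(m)$ pools and with $\alpha$ bounded below by a positive constant. Put $\eta=\alpha^2/(48w)$. Throughout the round, at least $\alpha R/2$ pools have size $w$, and the number of live schools lies between $R/2$ and $wR$.

Each student therefore merges with probability at least $(\alpha/2)(\alpha/3)=\alpha^2/6$. The newly merged pools contain at most $2w\eta R$ schools, so she removes one of them with probability at most $4w\eta=\alpha^2/12$.

The number of new pools thus changes by at most one per student and has drift at least $\alpha^2/12$. By Azuma's inequality, w.h.p. at least $\alpha^2\eta R/13$ of them remain at the end. The number of rounds is a constant. Step 4 therefore starts w.h.p. with $h=\Theta(m)$ hubs, where $h\le m$.

*Step 4.* Now $2v\le\beta V_0\le2v+1$, so Chebyshev's inequality gives $\Pr[\mathrm{Bin}(V_0,\beta)<v]\le2/v$. By Lemma 2, w.h.p. at least $(1-3/v)h$ hubs end with at least $v$ schools. At most $s^*\le3h/v$ singles remain.

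Consequently $(1-3/v)h\le N\le2m$, and at most $6h/v\le7N/v$ pools have fewer than $v$ schools. ∎

## B Proofs of Lemmas 4, 5 and 6

We condition on the conclusion of Lemma 3 and take $N$ large.

**Proof of Lemma 4.** The students of $A$ first meet the live schools in a uniformly random order. Generate this order by giving the live schools independent uniform times in $[0,1]$. Let $\tau_1<\dots<\tau_N$ be the times of the roots, and put $\tau_0=0$. The $j$th student of $A$ owns exactly the schools with times in $(\tau_{j-1},\tau_j]$.

Uniform spacings are independent exponential variables divided by their sum. By the law of large numbers, w.h.p. $\tau_{|A|}<4/5$, and at most $\gamma N/2$ of the intervals are shorter than $\gamma/(4N)$. Condition on root times with these properties.

Each pool of size $v$ has a nonroot school with time above $4/5$ with probability $1-(4/5)^{v-1}$, independently of the other pools. Such a school is fresh, which proves the first claim.

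Now fix $g$ students and $g$ pools. The students' intervals have total length at least $\gamma^2/8$. At least $\gamma N/2$ of the pools have size $v$, so together they contain at least $\gamma vN/3$ nonroot schools. The probability that there is no edge between the two sets is at most
$$
\exp(-\gamma^3vN/24)\le e^{-4N}.
$$
There are at most $4^N$ choices of the two sets, so a union bound proves the second claim. ∎

**Proof of Lemma 5.** Let $X^*$ be the union of the sets $X$ used in (P1), and $Y^*$ the union of the sets $Y$ used in (P2). At most $|X^*|+|Y^*|$ students and at most $|X^*|+|Y^*|$ pools have been removed. Also, $M\subseteq Y^*$. For the first assertion, it suffices to show that both unions always have fewer than $g$ members.

Consider the first peel after which one union has at least $g$ members. That union has fewer than $2g$ members, and $|X^*|+|Y^*|<3g$.

Suppose that it is $X^*$. Each neighbor of $X^*$ outside $O$ either has been removed or was counted among the core neighbors of some set $X$ when that set was peeled. There are thus fewer than $3g+2g$ such neighbors. Since $\lfloor N/2\rfloor\ge6g$, at least $g$ pools have no edge to $X^*$, contradicting Lemma 4.

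If it is $Y^*$, the same count gives fewer than $5g$ neighbors in $A$. Since $|A|\ge6g$, this is again a contradiction.

For the second assertion, suppose that $Z$ fails. Let $A'$ be the core students and $B$ the core pools outside $Z$, so that $|A'|=|B|$. By Hall's theorem, some $X\subseteq A'$ has fewer than $|X|$ neighbors in $B$. A maximum-matching algorithm finds such a set.

Let $Y$ be the pools of $B$ with no edge to $X$. Then $|Y|>|A'|-|X|$, so $Y$ has fewer than $|Y|$ neighbors in $A'$. There is no edge between $X$ and $Y$, so by Lemma 4 one of them has fewer than $g$ members. If it is $Y$, then (P2) applies. If it is $X$, then (P1) applies, because $B$ contains all core pools outside $O$. ∎

**Proof of Lemma 6.** By Lemma 5, there are initially fewer than $g$ urgent schools and at least $N/2-2g$ optional schools. The number of schools that close without being taken is at most
$$
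\sum_{k\le g}(L_k-1)\le2\sqrt{Ng}\le0.03N .
$$
At most $N/4+1$ schools are taken. Hence at least $N/5$ optional schools are always open.

At most $N$ schools are open at any time. When $k$ of them are urgent, the next student takes an urgent school with probability at least
$$
1-(1-k/N)^{L_k}\ge\frac{kL_k}{2N},
$$
where we use $kL_k\le N$. The number of students needed to fill all urgent schools is thus dominated by a sum of independent geometric variables, one for each $k\le g$. Their means are
$$
\frac{2N}{kL_k}\le2\sqrt{N/k}+\frac{N}{25k\ln N}.
$$

These means sum to at most $N/10$, and the largest is $o(N)$. The variance of the sum is therefore $o(N^2)$. Step 6 has at least $N/4$ students, so w.h.p. every urgent school is taken.

Step 6 treats the optional schools symmetrically. Conditional on all urgent schools being taken, $Z$ is therefore a uniformly random $z$-subset of $O'$.

If a random set fails for a given core with probability above $1/N$, then that core passes $N^2$ consecutive tests with probability at most $e^{-N}$. At most $N$ cores are tested. Hence the final set $Z$ fails with probability at most $1/N+Ne^{-N}+o(1)$. ∎

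## C Proofs of Propositions 1, 2 and 3

**Proof of Proposition 1.** Every peel removes a pool, so there are polynomially many tests. All other operations clearly take polynomial time.

*Stability.* Serial dictatorship with tie-breaking is stable, so suppose that all six steps are completed. The last $N$ students receive a set $T$ consisting of one school from each pool. By Lemma 1, no student of Steps 1–4 violates stability.

Let a student $i$ of Step 5 or 6 strictly prefer a school $x$ to her assignment. If $x\notin T$, it goes to a student of Steps 1–4, who has higher priority. Suppose that $x\in T$.

- If $i\in A$, she met $x$ in Step 5, so it is owned by her or by an earlier student. An owned school in $T$ is assigned to its owner. Since $i$ did not receive $x$, an earlier student did.
- If $i$ belongs to Step 6, no school ahead of her assignment is open after her turn. Thus no later student receives $x$.

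The outcome is therefore stable. By Lemmas 3–6, w.h.p. all steps are completed and everyone is assigned.

*Ranks.* We abandon the analysis of a run as soon as one of the high-probability conclusions above fails. The bounds on set sizes below then hold whenever a list is opened.

We repeatedly use one fact. Fix $\lambda$ schools that have not yet appeared in a uniformly random list. Given everything read so far, the number of further entries needed to reach one of them is dominated by a geometric variable with mean $n/\lambda$. Sums of such waiting times are dominated by sums of independent geometric variables.

Let $L=\lfloor C(n/m)\ln m\rfloor$, with $C$ sufficiently large. Note that $(n/m)\ln m\ge\ln n$ for $3\le m\le n$.

*Step 1.* A student reads her first two entries, and then at most a number of entries dominated by a geometric variable with mean two. W.h.p., these students have total rank $O(n)$ and each reads at most $L$ entries.

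*Steps 2–5.* Let $R_i=n-i+1$. Student $i$ reads no further than the first member of a set fixed before her turn, or its second member in Step 3. This set consists of the singles in Steps 2 and 4, the live schools in Step 3, and the unclaimed roots in Step 5.

There are at most $m$ hubs, and both values of $s^*$, as well as $N$, are of order $m$. For some constant $c>0$, the size of this set is therefore at least
$$
\lambda_i=\max\{R_i-m,\ cm\}.
$$

Every school that she can receive lies in the part of her list that was read. Step 3 involves only $O(m)$ students, so their second waiting times add $O(n)$ to the mean. The total rank in these steps is thus dominated by a variable with mean at most
$$
\sum_i\frac n{\lambda_i}+O(n)\le n\ln\frac nm+O(n)
$$
and variance $O\big(\sum_i n^2/\lambda_i^2\big)=O(n^2/m)$. By Chebyshev's inequality, it is at most $n\ln(n/m)+O(n)$ w.h.p.

The probability that any of these students reads more than $L$ entries is
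$$
O\Big(\sum_i e^{-L\lambda_i/(4n)}\Big)=O\big(m^{1-Cc/4}\big)=o(1).
$$

*Step 6.* A student reads no further than her $\lceil 50\ln N\rceil$th open school. If $L<n$, the number of open schools among her first $L$ entries is hypergeometric, with mean at least $LN/(5n)=\Omega(C\ln m)$. For large $C$, the Chernoff bound shows that she reads more than $L$ entries with probability at most $m^{-2}$. A union bound covers all $O(m)$ students.

For the total rank, condition on the relative order in which each student lists the schools open at her turn. These orders determine the run of Step 6. They leave the set of positions occupied by open schools in each list uniformly random.

If student $i$ takes her $j_i$th open school, her rank is at most the sum of $j_i$ waiting times between open schools. Each is dominated by a geometric variable with mean $6n/N$. All $j_i$ schools close at her turn, so $\sum_i j_i\le N$. The total rank in Step 6 is therefore $O(n)$ w.h.p.

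Adding the totals gives the bound on average rank. W.h.p. no list is read beyond position $L$. This gives the bound on maximum rank, and shows that the run on the submitted ROLs coincides with the run on complete lists. ∎

**Proof of Proposition 2.** Fix a stable matching. Let $E_i$ be the schools that it does not assign to students $1,\dots,i$. Let $U_i$ be the schools left in the surplus market after those of the first $i$ students who are not flexible have chosen.

We claim that $E_i\subseteq U_i$. This holds for $i=0$, and the induction step is immediate if $i\in F$. If $i\notin F$, stability gives her the best school in $E_{i-1}$. Let $u$ be her best school in $U_{i-1}$. Either $u\notin E_{i-1}$, or she receives $u$. In both cases $u\notin E_i$, which proves the claim and the comparison with the surplus market.

The ranks in the surplus market are independent variables $\xi_n,\dots,\xi_{m+1}$, where $\xi_k$ is the first position of a fixed set of $k$ schools in a uniformly random list. We have
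$$
\mathbb E\xi_k=\frac{n+1}{k+1},\qquad \mathbb E\xi_k^2\le\frac{2n^2}{k^2}.
$$
Their sum has mean at least $n\ln(n/m)-o(n)$ and variance $O(n^2/m)$. Chebyshev's inequality gives the bound on average rank.

For the maximum rank, put $L=\lfloor (n/(10m))\ln m\rfloor=o(n)$. If $m\le n/4$, then for $m<k\le3m/2$ and large $n$,
$$
\Pr[\xi_k>L]\ge\left(1-\frac k{n-L}\right)^L\ge e^{-4mL/n}\ge m^{-2/5}.
$$
There are $\lfloor m/2\rfloor$ such independent variables, so w.h.p. one exceeds $L$.

If $m>n/4$, bundles are free and all lists are uniform. In this case $L\le0.4\ln n$. A given school is absent from the first $L+1$ positions of every list with probability $(1-(L+1)/n)^n\ge n^{-1/2}$. These events are pairwise negatively correlated, so by Chebyshev's inequality such a school exists w.h.p. The student assigned to it has rank greater than $L$. ∎

**Proof of Proposition 3.** Under a common priority order, bundle-DA is equivalent to admitting students in that order, each to her first listed option with positive remaining quota (Huang and Zhang, 2025). A school has no remaining quota once its pair is full.

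Suppose that $R$ students remain and all earlier students are matched. The remaining quotas of the pairs sum to $R$, so at most $2R$ schools can admit the next student. This set is independent of her list.

The last student is not flexible and faces at most two such schools. She lists one of them with probability at most $2\ell/n$, which proves the first assertion.

With complete lists, a student with $R\le n/2$ is not flexible and has expected rank at least $(n+1)/(2R+1)$. Summing over these $R$ and dividing by $n$ gives $\frac12\ln n-O(1)$. The second stage changes none of these assignments. ∎
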